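\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{introdefn}{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bispan}{\mathcal{P}}
\newcommand{\ot}{\leftarrow}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}

\title[Levelwise Finite Generation of Free Tambara Functors]
{A Short Proof that Free Tambara Functors are Levelwise Finitely Generated}
\author{Claude}
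\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for any finite group $G$, every level of the
free polynomial Tambara functor on a finite $G$-set is a finitely generated
ring. Sun proved this for Dedekind groups and expected it in general.
The proof produces explicit generators, and it follows that all norm
functors $n_H^G$ preserve levelwise finite generation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

A Tambara functor for a finite group $G$ is a system of commutative rings
$T(G/L)$, one \textit{level} for each subgroup $L \leq G$, linked by
restrictions, transfers, norms and conjugations \cite{Tambara}. The role
of a polynomial ring is played by the \textit{free polynomial Tambara
functor} $\A[X]$ on a finite $G$-set $X$ \cite{BH}. Finitely many elements
generate $\A[X]$ if all of the operations may be used. It is less clear
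that each level is finitely generated as a ring, because transfers are not
multiplicative.

Several cases are known. Brun \cite{Brun} identified the bottom level
$\A[X](G/e)$ with a polynomial ring in $|X|$ variables. Chan, Mehrle,
Quigley, Spitz and Van Niel \cite{CMQSV} treated $G = C_p$, and Schuchardt,
Spitz and Wisdom \cite{SSW} treated $X = G/G$ for any $G$. The main theorem
of Sun \cite[Theorem A]{Sun} covers every $X$ when $G$ is a Dedekind group,
that is, when all subgroups of $G$ are normal. Its proof rests on an
explicit multiplication rule in $\A[G/H]$ and a nested induction on
vectors of multiplicities. A formula for the box product then carries the
result from orbits to arbitrary $X$.

\subsection{Main Results}

We use the terminology of \cite{Sun}.

\begin{introdefn}
A Tambara functor is \textit{levelwise finitely generated} if each of its
levels is a finitely generated $\Z$-algebra. A finite group $G$ is
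\textit{Tambara finite} if $\A[X]$ has this property for every finite
$G$-set $X$.
\end{introdefn}

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Every finite group is Tambara finite. In particular, every finite Dedekind
group is Tambara finite.
\end{introthm}

The argument is as follows. The ring $\A[X](G/L)$ is additively spanned by
transfers $\Tr_K^L(m)$, where $K \leq L$ and $m$ is a monomial in finitely
many elements $v$ of $\A[X](G/K)$ (Lemma \ref{lem:span}). Each $v$ satisfies
a monic equation of degree $n = [L:K]$, whose coefficients are, up to sign,
restrictions of elements $e_k(v)$ of $\A[X](G/L)$ (Lemma \ref{lem:monic}).
Frobenius reciprocity turns that equation into the recurrence
\[
\Tr_K^L(v^n m) = \sum_{k=1}^n (-1)^{k+1} e_k(v) \Tr_K^L(v^{n-k} m).
\]
So the $e_k(v)$, together with the transfers of monomials with all exponents
less than $n$, generate the ring.

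Both lemmas are proved below from the formulas that define $\A[X]$. The
argument treats any $X$ and any level directly. It needs no normality of
subgroups, no double coset calculations, no description of the bottom
level, and no box products. Its only induction is on the number of factors
in a monomial.

The ingredients have the following sources. Lemma \ref{lem:monic} is the
integrality of restriction maps, due to Tambara
\cite[Proposition 5.1]{Tambara}; see also \cite[Lemma 3.3]{SSW}. The closest
earlier argument is in \cite[\S4.1]{Sun}. There, for transitive $X$, Sun
proves the substance of Lemma \ref{lem:span} and combines it with
integrality and Frobenius reciprocity to show that every level is a finite
module over the top level $\A[X](G/G)$. This gives no information on the top
level itself, which is where Sun's combinatorial argument begins. Our
observation is that one should work over the subring generated by the
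finitely many coefficients $e_k(v)$. That device comes from Noether's proof
of finite generation for rings of invariants \cite{Noether}, and it also
underlies the Artin--Tate lemma \cite{AT}.

Theorem \ref{intro:main} has some formal consequences.

\begin{introthm}[Corollaries \ref{cor:quotient} and \ref{cor:permanence}]
\label{intro:applications}
Let $G$ be a finite group. A $G$-Tambara functor is levelwise finitely
generated if and only if it is a quotient of some $\A[X]$, and in that case
its restriction maps are finite ring maps. Levelwise finite generation is
preserved by box products and by the norm functors $n_H^G$ for all
$H \leq G$.
\end{introthm}

The statements on restrictions and box products are proved in \cite{Sun},
where they are steps toward the main theorem. The statement on norms is
proved there for Dedekind groups, and in general it is shown to be
equivalent to the Tambara finiteness of all finite groups.

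\section{Review of Tambara Functors}

This section lists the standard facts that we use; see
\cite{Tambara} and \cite{Strickland}. Throughout, $G$ is an arbitrary finite
group, all $G$-sets are finite, and transitive $G$-sets are nonempty.

\subsection{The Polynomial Category}

A \textit{polynomial} from $X$ to $Y$ is a diagram of $G$-sets
$X \ot A \to B \to Y$, taken up to isomorphisms of $A$ and $B$ that commute
with the three maps. Polynomials are the morphisms of a category
$\bispan_G$, in which the product of objects is their disjoint union. Each
set $\bispan_G(X,Y)$ is a commutative semiring
\cite[Proposition 7.6]{Tambara}. For $p = [X \ot A \to B \to Y]$ and
$p' = [X \ot A' \to B' \to Y]$, the operations are
\begin{align}
p + p' &= [X \ot A \sqcup A' \to B \sqcup B' \to Y], \label{eq:sum} \\
p \cdot p' &= [X \ot (A \times_Y B') \sqcup (B \times_Y A')
\to B \times_Y B' \to Y]. \label{eq:product}
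\end{align}
The zero is $[X \ot \varnothing \to \varnothing \to Y]$ and the unit is
$[X \ot \varnothing \to Y \xrightarrow{1} Y]$.

\subsection{Tambara Functors and Free Objects}

A \textit{Tambara functor} is a product-preserving functor
$T \colon \bispan_G \to \mathsf{Set}$ for which the induced commutative
semirings $T(Y)$ are rings. Morphisms are natural transformations, and they
are levelwise ring maps. For $K \leq L$, the projection $G/K \to G/L$
induces a ring map $\Res_K^L \colon T(G/L) \to T(G/K)$. It also induces an
additive map $\Tr_K^L$ and a multiplicative map $\Nm_K^L$ in the other
direction. \textit{Frobenius reciprocity} is the identity
\begin{equation}\label{eq:frobenius}
\Tr_K^L\bigl(\Res_K^L(c)\, a\bigr) = c \Tr_K^L(a)
\qquad (c \in T(G/L),\ a \in T(G/K)).
\end{equation}

The \textit{free polynomial Tambara functor} $\A[X]$ sends $Y$ to the
additive group completion of $\bispan_G(X,Y)$. Its transfer and restriction
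along a map $f \colon Y \to Z$ are given by composition and pullback:
\begin{align}
\Tr_f [X \ot A \to B \xrightarrow{r} Y]
&= [X \ot A \to B \xrightarrow{fr} Z], \label{eq:transfer} \\
\Res_f [X \ot A \to B \to Z]
&= [X \ot A \times_Z Y \to B \times_Z Y \to Y]. \label{eq:restriction}
\end{align}
For every Tambara functor $T$, evaluation at the identity polynomial of $X$
is a bijection
\begin{equation}\label{eq:yoneda}
\Hom(\A[X], T) \cong T(X).
\end{equation}

\section{Free Polynomial Tambara Functors}

\subsection{Transfers of Monomials}

Fix a $G$-set $X$.

\begin{defn}
For $K \leq G$, let $V_K \subseteq \A[X](G/K)$ be the set of polynomials
\[
[X \ot A \to G/K \xrightarrow{1} G/K]
\]
with $A$ transitive. A \textit{monomial in $V_K$} is a product of elements
of $V_K$. Repeated factors and the empty product are allowed.
\end{defn}

The set $V_K$ is finite, since there are finitely many transitive $G$-sets
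up to isomorphism and each has finitely many maps to $X \times G/K$.

\begin{lem}\label{lem:span}
For $L \leq G$, the abelian group $\A[X](G/L)$ is spanned by the elements
$\Tr_K^L(m)$, where $K \leq L$ and $m$ is a monomial in $V_K$.
\end{lem}

\begin{proof}
By \eqref{eq:sum}, the group is spanned by the polynomials
$p = [X \ot A \to B \to G/L]$ with $B$ transitive. Choose $b \in B$ over the
identity coset, and let $K \leq L$ be its stabilizer. The isomorphism
$G/K \to B$, $gK \mapsto gb$, identifies $B \to G/L$ with the projection.
By \eqref{eq:transfer},
\[
p = \Tr_K^L(m), \qquad m = [X \ot A \to G/K \xrightarrow{1} G/K].
\]
For polynomials whose last map is the identity, the product
\eqref{eq:product} is disjoint union of the sets $A$. Splitting $A$ into
orbits therefore writes $m$ as a monomial in $V_K$.
\end{proof}

\subsection{A Monic Equation}

In an ordinary polynomial ring, each of $x_1, \ldots, x_n$ is a root of
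$\prod_i (t - x_i)$, whose coefficients are the elementary symmetric
functions up to sign. Tambara's integrality result is the equivariant
version of this fact. We prove it by the classical recursion for elementary
symmetric functions, which sorts subsets according to whether they contain
a given point.

\begin{lem}\label{lem:monic}
Let $T$ be a Tambara functor, let $K \leq L \leq G$, and put $n = [L:K]$.
For each $a \in T(G/K)$ there are $e_1(a), \ldots, e_n(a) \in T(G/L)$ such
that
\begin{equation}\label{eq:monic}
a^n = \sum_{k=1}^n (-1)^{k+1} \Res_K^L(e_k(a))\, a^{n-k}.
\end{equation}
\end{lem}

\begin{proof}
Put $Y = G/K$ and let $\pi \colon Y \to G/L$ be the projection. Every fiber
of $\pi$ has $n$ points. Morphisms of Tambara functors preserve equations
of the form \eqref{eq:monic}. By \eqref{eq:yoneda}, we may therefore assume
that $T = \A[Y]$ and that $a$ is the identity polynomial
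$[Y \ot Y \to Y \to Y]$.

Given a $G$-set $Z$ and a $G$-stable set $C$ of pairs $(z,S)$ with
$z \in Z$ and $S \subseteq Y$, write
\[
\widetilde{C} = \{(z,S,s) : (z,S) \in C,\ s \in S\}, \qquad
\langle C \rangle = [Y \ot \widetilde{C} \to C \to Z] \in \A[Y](Z).
\]
Here the left map sends $(z,S,s)$ to $s$, and the other two maps forget the
last coordinate. Taking $Z = G/L$, define
\[
e_k(a) = \bigl\langle \{(z,S) : S \subseteq \pi^{-1}(z),\ |S| = k\}
\bigr\rangle.
\]
By \eqref{eq:restriction}, we have
$\Res_K^L(e_k(a)) = \langle C_k \rangle$, where now $Z = Y$ and
\[
C_k = \{(y,S) : S \subseteq \pi^{-1}(\pi(y)),\ |S| = k\}.
\]
Split $C_k$ into the $G$-subset $U_k$ on which $y \notin S$ and the
$G$-subset $W_k$ on which $y \in S$. Put $u_k = \langle U_k \rangle$. Then
$u_0 = 1$, and $u_n = 0$ because $U_n$ is empty.

For $k \geq 1$, the map $(y,S) \mapsto (y, S \cup \{y\})$ is an isomorphism
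$U_{k-1} \cong W_k$ over $Y$. Under this isomorphism,
\[
\widetilde{W}_k \cong \widetilde{U}_{k-1} \sqcup U_{k-1},
\]
where the two summands correspond to the triples with $s \neq y$ and with
$s = y$. On the second summand, the left map to $Y$ is thus
$(y,S) \mapsto y$. This is exactly the diagram \eqref{eq:product} for the
product $u_{k-1} \cdot a$. Hence $\langle W_k \rangle = u_{k-1} a$, and
\eqref{eq:sum} gives
\[
\Res_K^L(e_k(a)) = u_{k-1} a + u_k \qquad (1 \leq k \leq n).
\]
The right side of \eqref{eq:monic} now telescopes:
\[
\sum_{k=1}^n (-1)^{k+1} \bigl(u_{k-1} a^{n-k+1} + u_k a^{n-k}\bigr)
= u_0 a^n + (-1)^{n+1} u_n = a^n. \qedhere
\]
\end{proof}

\section{Finite Generation for All Finite Groups}

\begin{thm}\label{thm:main}
Let $G$ be a finite group, $X$ a finite $G$-set, and $L \leq G$. The ring
$\A[X](G/L)$ is generated by the following finitely many elements, where
$K$ runs over the subgroups of $L$:
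\begin{enumerate}
\item[(a)] the elements $e_k(v)$ of Lemma \ref{lem:monic}, for $v \in V_K$
and $1 \leq k \leq [L:K]$;
\item[(b)] the transfers $\Tr_K^L\bigl(\prod_{v \in V_K} v^{d_v}\bigr)$
with $0 \leq d_v < [L:K]$ for all $v$.
\end{enumerate}
In particular, $G$ is Tambara finite.
\end{thm}

\begin{proof}
Let $R$ be the subring that these elements generate. By Lemma
\ref{lem:span}, it is enough to show that $\Tr_K^L(m) \in R$ for every
$K \leq L$ and every monomial $m = \prod_{v \in V_K} v^{d_v}$. Fix $K$, put
$n = [L:K]$, and induct on $\sum_v d_v$.

If every $d_v$ is less than $n$, then $\Tr_K^L(m)$ is listed in (b).
Otherwise $m = v^n m'$ for some $v \in V_K$ and some monomial $m'$. Take
$a = v$ in \eqref{eq:monic}, multiply by $m'$, and apply $\Tr_K^L$. By
\eqref{eq:frobenius}, the result is
\[
\Tr_K^L(m) = \sum_{k=1}^n (-1)^{k+1} e_k(v) \Tr_K^L(v^{n-k} m').
\]
Each $e_k(v)$ is listed in (a), and each $\Tr_K^L(v^{n-k} m')$ lies in $R$
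by induction. Hence $\Tr_K^L(m) \in R$.
\end{proof}

\begin{ex}
Take $G = L = C_2$ and $X = C_2/e$, and write $\Tr$ and $\Nm$ for the maps
from the bottom level to the top. Then $V_e$ consists of the generator $x$
and its conjugate $\bar{x}$, and $V_{C_2} = \{\Nm(x)\}$. The elements in (a)
are $\Tr(x)$ and $\Nm(x)$. Those in (b) are $1$, $\Tr(1)$,
$\Tr(x) = \Tr(\bar{x})$ and $\Tr(x\bar{x}) = \Nm(x)\Tr(1)$. So the top level
is generated by $\Tr(1)$, $\Tr(x)$ and $\Nm(x)$. On powers of $x$, the
recurrence in the proof is Newton's identity
\[
\Tr(x^{d+2}) = \Tr(x)\Tr(x^{d+1}) - \Nm(x)\Tr(x^d).
\]
\end{ex}

\section{Applications to Box Products and Norm Functors}

We call $T$ a \textit{quotient} of a Tambara functor $F$ if there is a
levelwise surjective morphism $F \to T$.

\begin{cor}\label{cor:quotient}
A $G$-Tambara functor $T$ is levelwise finitely generated if and only if it
is a quotient of $\A[X]$ for some finite $G$-set $X$. In that case, every
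restriction $\Res_K^L \colon T(G/L) \to T(G/K)$ is a finite ring map.
\end{cor}

\begin{proof}
Quotients of $\A[X]$ are levelwise finitely generated by Theorem
\ref{thm:main}. Conversely, suppose that finitely many elements
$t_i \in T(G/H_i)$ include ring generators for every level. They form an
element of $T(X)$ for $X = \coprod_i G/H_i$. The corresponding morphism
$\A[X] \to T$ has each $t_i$ in its image, so it is levelwise surjective.
Finally, $\Res_K^L$ is of finite type because its target is a finitely
generated ring, and it is integral by Lemma \ref{lem:monic}. It is
therefore finite.
\end{proof}

The box product $\boxtimes$ is the coproduct of Tambara functors
\cite{Strickland}. For $H \leq G$, the norm $n_H^G$ is the left adjoint of
the functor that sends a $G$-Tambara functor $T$ to the $H$-Tambara functor
$T(G \times_H -)$. By \eqref{eq:yoneda}, these universal properties give
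\begin{equation}\label{eq:free}
\A[X] \boxtimes \A[X'] \cong \A[X \sqcup X'], \qquad
n_H^G \A[Y] \cong \A[G \times_H Y]
\end{equation}
for $G$-sets $X, X'$ and an $H$-set $Y$. The deduction below is the one made
for norms in \cite[\S6]{Sun}. It works equally well for box products.

\begin{cor}\label{cor:permanence}
The box product of two levelwise finitely generated $G$-Tambara functors is
levelwise finitely generated. So is $n_H^G T$, for every $H \leq G$ and
every levelwise finitely generated $H$-Tambara functor $T$.
\end{cor}

\begin{proof}
A morphism $q \colon F \to F'$ is levelwise surjective if and only if it is
a coequalizer. Indeed, a levelwise surjection is the coequalizer of the two
projections $F \times_{F'} F \rightrightarrows F$. Conversely, if $q$ is a
coequalizer, its universal property gives a section of the inclusion of the
levelwise image of $q$ into $F'$, so that image is all of $F'$.

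Coproducts and left adjoints preserve coequalizers, so $\boxtimes$ and
$n_H^G$ preserve levelwise surjections. By \eqref{eq:free}, they carry
quotients of free polynomial Tambara functors to quotients of free
polynomial Tambara functors. Now apply Corollary \ref{cor:quotient}.
\end{proof}

\begin{rem}
Sun's weak Hilbert basis theorem \cite[Theorem C]{Sun} says that if $G$ is
Tambara finite, and $T$ has Noetherian levels and finite restriction maps,
then $T \boxtimes \A[X]$ has the same two properties for every finite
$G$-set $X$. By Theorem \ref{thm:main}, it holds for every finite group.
\end{rem}

\end{document}
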